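# A short proof of the Brownian encoding of the additive, multiplicative and augmented multiplicative coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Marckert showed that the cluster masses of the discrete additive and multiplicative coalescents converge, as processes, to the excursion lengths of a single linearly tilted Brownian path. In the multiplicative case, a single Poisson process supplies the excesses of the components. We give a short, self-contained proof of these results in the Skorokhod $J_1$ topology. The discrete encoding is proved by a triangular change of variables. The passage to the limit is dominated convergence for the indicator that two points lie in the same cluster.

## 1. Statement and background

Let $\ell^p_\downarrow$ be the set of nonincreasing nonnegative sequences in $\ell^p$. Let $\mathbb U_\downarrow$ be the set of pairs $(\mathbf m,\mathbf s)\in\ell^2_\downarrow\times\mathbb N_0^\infty$ with $\sum m_is_i<\infty$ and $s_i=0$ whenever $m_i=0$. Its metric is
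$$\|\mathbf m-\mathbf m'\|_2+\sum_i|m_is_i-m_i's_i'|.$$
Path spaces $\mathbb D$ carry the $J_1$ topology, and all processes are taken in their càdlàg modifications. For a function $g$, write $\underline g(x)=\min_{[0,x]}g$. The *excursions* of $g$ are the maximal intervals on which $g>\underline g$.

**Additive case $(+)$.** Give the edges of a uniform tree on $[n]$ independent uniform weights in $[0,1]$, and keep those of weight at most $1-\lambda/\sqrt n$. Let $\boldsymbol\gamma^{+,n}(\lambda)$ be the ranked component sizes divided by $n$. The parking scheme used in [9] has the same law, as we check in Section 2. Let $\boldsymbol\gamma^+(\lambda)$ be the ranked excursion lengths of $\mathsf e(x)-\lambda x$, where $\mathsf e$ is a normalised Brownian excursion.

**Multiplicative case $(\times)$.** Observe the random graph process $(G(n,p))_p$ at $p=n^{-1}+\lambda n^{-4/3}$. Let $\boldsymbol\gamma^{\times,n}(\lambda)$ be the ranked component sizes divided by $n^{2/3}$, with ties broken by any fixed rule. Let $\mathbf s^n(\lambda)$ list the corresponding excesses (edges minus vertices plus one).

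Let $\mathsf B$ be a Brownian motion and $\Xi$ an independent unit-rate Poisson process on $\mathbb R_+^2$. Let $\boldsymbol\gamma^\times(\lambda)$ be the ranked excursion lengths of $g(x)=\mathsf B(x)+\lambda x-x^2/2$. Let $s_i(\lambda)$ count the points of $\Xi$ under the graph of $g-\underline g$ over the $i$th longest excursion.

**Theorem** ([9, Theorems 2 and 4], arXiv numbering). *As $n\to\infty$:*

1. $\boldsymbol\gamma^{+,n}\Rightarrow\boldsymbol\gamma^+$ *in $\mathbb D(\mathbb R,\ell^1_\downarrow)$ and in $\mathbb D([0,\infty),\ell^1_\downarrow)$;*
2. $\boldsymbol\gamma^{\times,n}\Rightarrow\boldsymbol\gamma^\times$ *in $\mathbb D(\mathbb R,\ell^2_\downarrow)$;*
3. $(\boldsymbol\gamma^{\times,n},\mathbf s^n)\Rightarrow(\boldsymbol\gamma^\times,\mathbf s)$ *in $\mathbb D(\mathbb R,\mathbb U_\downarrow)$.*

**Corollary.** *The processes $(\boldsymbol\gamma^+(e^{-u}))_{u\in\mathbb R}$, $\boldsymbol\gamma^\times$ and $(\boldsymbol\gamma^\times,\mathbf s)$ are versions of the standard additive, multiplicative and augmented multiplicative coalescents.*

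### Previous proofs

Aldous [3] proved part 2 for a fixed $\lambda$. The three standard coalescents were constructed in [14, 4], [3] and [8], respectively. The additive representation is due to Bertoin [6]; see also Chassaing and Louchard [10]. The multiplicative one was announced by Armendáriz [5] and developed by Uribe Bravo [19].

Broutin and Marckert [9] explore the graphs in Prim's order and prove two-parameter invariance principles for the resulting walks. They then use Aldous's excursion lemma, the Feller and almost Feller properties from [3, 8], and height estimates for tilted random trees from [1].

The simplest later route that I know uses an exact linear tilt at finite $n$. It is due to Limic [16] and Martin and Ráth [17], and has an additive precursor in Bertoin [7]. Corujo and Limic added the excesses to this encoding [12, Theorem 1.2] and simplified the proof of part 3 for a fixed $\lambda$ [11]. On this route the finite encoding is verified through size-biased orders and the conditional laws of the gaps between clusters. The limit in [16, 11] still rests on the excursion and size-biasing theory originating in [3], with a separate estimate for the excess of small components.

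### What is new

The theorem is known, and our walk is the equal-mass case of those in [7, 16, 17]. The contribution is three simplifications of the proof.

* **One Jacobian proves both encodings.** We compute the density of the whole merger history at once. No exploration algorithm or induction on conditional laws is needed.
* **Dominated convergence replaces the analysis of excursions.** We prove $L^1$ convergence of the kernel $\mathbf 1\{x,y\text{ lie in the same cluster}\}$. A single exponential bound controls both masses and excesses. Aldous's fixed-time theorem is a consequence rather than an input.
* **Tightness is one-dimensional.** The kernel increases with time, so its $J_1$ modulus equals that of its norm. No Feller property is used.

We also supply two points that the $J_1$ statement requires. First, the compactness argument in Section 7.1 of the arXiv version of [9] treats bounded families of nondecreasing functions as relatively compact. This fails for $J_1$, as $\mathbf 1_{[0,\infty)}+\mathbf 1_{[1/n,\infty)}$ shows. Second, ranking is discontinuous in $\mathbb U_\downarrow$ where two masses are equal, so ties must be excluded at all times simultaneously. Proposition 5 and Lemma 7 deal with these points. The auxiliary limit theorems for Prim walks in [9] are bypassed, not reproved.

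### Tools

We use Donsker's theorem, Skorokhod's representation theorem, textbook facts about Brownian motion, and the following three results.

**(V)** [20] A Brownian bridge a.s. has a unique minimum. Shifting it cyclically to start there, and subtracting the minimum, gives $\mathsf e$.

**(A)** [2] Let $Q^n$ be real càdlàg processes whose sup norms on each compact interval are tight. Suppose that $Q^n_{\tau_n+\delta_n}-Q^n_{\tau_n}\to0$ in probability for all constants $\delta_n\downarrow0$ and all uniformly bounded stopping times $\tau_n$ of their natural filtrations. Then $(Q^n)$ is tight in $\mathbb D$.

**(T)** [13, Corollary 3.7.4] A sequence of càdlàg processes in a complete separable metric space is tight if and only if its one-time marginals are tight and, on each compact interval, its Skorokhod moduli satisfy $\lim_{\delta\to0}\limsup_n\mathbb P(w'_n(\delta)>\varepsilon)=0$ for all $\varepsilon>0$.

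## 2. The exact encoding

### Histories

A *history* is a sequence of $n-1$ mergers leading from the singletons of $[n]$ to one block. The $i$th merger joins blocks $A_i,B_i$, of sizes $a_i,b_i$, at time $t_i$, where $0<t_1<\dots<t_{n-1}$.

A history is *oriented* if each pair $(A_i,B_i)$ is ordered. An oriented history determines a linear order on $[n]$, obtained by always placing $A_i$ immediately to the left of $B_i$.

Every block other than the singletons and $[n]$ is created once and destroyed once. Hence
$$\sum_{\text{orientations}}\ \prod_i a_i=\prod_i(a_i+b_i)=n\prod_i a_ib_i. \tag{1}$$

Densities of histories refer to counting measure for the blocks and Lebesgue measure for the times. The histories of $(G(n,1-e^{-t}))_{t\ge0}$ and of percolation with parameter $t$ on the uniform tree have respective densities
$$\rho_\times=\prod_i a_ib_i\,e^{-a_ib_it_i},\qquad \rho_+=n^{2-n}\,\mathbf 1_{\{t_{n-1}<1\}}\prod_i a_ib_i .$$
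Indeed, the sets $A_i\times B_i$ partition the edges of the complete graph. The graph has the given history exactly when, for each $i$, the first edge of $A_i\times B_i$ arrives at time $t_i$. The tree, one of $n^{n-2}$, has it exactly when it contains one edge from each $A_i\times B_i$, of weight $t_i$.

By (1), two other models also have density $\rho_+$.

* The additive coalescent started from $n$ masses $1/n$ has total jump rate $n-i$ before its $i$th merger. Its history, with times $u_i$, therefore has density $\prod_i n^{-1}(a_i+b_i)e^{-u_i}$. This becomes $\rho_+$ under $t=1-e^{-u}$.
* In the parking scheme of [9], $n-1$ cars arrive at independent uniform times. Each takes the first free place at or after a uniformly chosen one, and the choices are conditioned to leave place $n$ empty. A block is an empty place together with the occupied run preceding it. Label the places at random. A car merges $A_i$ with its right neighbour by choosing one of the $a_i$ places of $A_i$. So the oriented density is proportional to $\prod a_i$ on $\{t_{n-1}<1\}$.

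### The walk

Let $E_1,E_2,\dots$ be independent mean-one exponential variables. Define $0=\xi_0<\xi_1<\dots<\xi_{n-1}$ as follows.

$(\times)$ Put $\xi_k=\sum_{j\le k}E_j/(n-j)$. On increasing positive vectors, $\xi$ has density $(n-1)!\,e^{-\sum_k\xi_k}$.

$(+)$ Put $D_j=nE_j/(E_1+\dots+E_n)$, so that $(D_1,\dots,D_n)$ is uniform on a simplex. Almost surely exactly one cyclic shift of $D$ has partial sums satisfying $\xi_k<k$ for $1\le k<n$. It is the shift at the minimum of $k\mapsto k-(D_1+\dots+D_k)$. Take these partial sums. On their range they have constant density $n\cdot(n-1)!/n^{n-1}$.

In both cases put
$$W_t(k)=tk-\xi_k,\qquad 0\le k<n.$$
The *blocks* at time $t$ are the level sets of $k\mapsto\min_{j\le k}W_t(j)$. Label the $n$ indices by an independent uniform permutation of $[n]$.

**Lemma 1.** *The history of these blocks has density $\rho_\times$ in case $(\times)$ and $\rho_+$ in case $(+)$.*

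*Proof.* An index $k\ge1$ begins a block exactly when
$$t<T_k:=\min_{j<k}\frac{\xi_k-\xi_j}{k-j}.$$
The $T_k$ are a.s. distinct because $\xi$ has a density. So we obtain a history, oriented from left to right. In case $(+)$ all $T_k$ are less than $1$.

Suppose that $A_i$ begins at $j$ and $B_i$ at $k=j+a_i$. Just before $t_i$, the minimum of $W_t$ to the left of $k$ is attained at $j$. Thus $W_{t_i}(k)=W_{t_i}(j)$, that is,
$$\xi_k=\xi_j+a_it_i .$$
Each $k\ge1$ occurs exactly once on the left. For fixed $(A_i,B_i)_i$, this triangular system expresses $\xi$ as a linear function of $(t_i)$ with absolute determinant $\prod a_i$. Its solution is $\xi_k=\sum_{i:\,k\in B_i}a_it_i$, so
$$\sum_k\xi_k=\sum_i a_ib_it_i.$$

The oriented history thus determines $\xi$. It also determines the labelling, which has probability $1/n!$. Its density is therefore at most
$$\frac1n\prod_i a_i\,e^{-a_ib_it_i}\quad(\times),\qquad n^{1-n}\,\mathbf 1_{\{t_{n-1}<1\}}\prod_i a_i\quad(+).$$
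By (1), the unoriented history has density at most $\rho_\times$ or $\rho_+$, respectively. Both sides are probability densities, so equality holds. ∎

### Rescaling

Define step functions $f^n_\lambda$ and their intended limits $f_\lambda$ as follows.

| Case | Time $t$ | $f^n_\lambda(x)$ | $f_\lambda(x)$ |
|---|---|---|---|
| $(\times)$ | $-\log(1-n^{-1}-\lambda n^{-4/3})$ | $n^{2/3}W_t(\lfloor n^{2/3}x\rfloor)$, $0\le x<n^{1/3}$ | $\mathsf B(x)-x^2/2+\lambda x$ |
| $(+)$ | $1+\lambda n^{-1/2}$ | $n^{-1/2}W_t(\lfloor nx\rfloor)$, $0\le x<1$ | $\mathsf e(x)+\lambda x$ |

In case $(+)$ we have reversed the sign of $\lambda$, so that blocks merge as $\lambda$ increases. Limit statements concern compact sets of $\lambda$ and large $n$, so values of $\lambda$ for which $t\notin[0,\infty)$ play no role.

In case $(\times)$, with $k=\lfloor n^{2/3}x\rfloor$ and locally uniformly in $x$,
$$f^n_0(x)=n^{-1/3}\sum_{j\le k}(1-E_j)-n^{-1/3}\sum_{j\le k}\frac{jE_j}{n-j}+o(1).$$
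By Donsker's theorem and the law of large numbers, $f^n_0\Rightarrow f_0$.

In case $(+)$, Donsker's theorem shows that $n^{-1/2}\sum_{j\le nx}(1-D_j)$ converges to a Brownian bridge. The cyclic shift at the minimum is continuous at any continuous bridge with a unique minimum. So (V) gives $f^n_0\Rightarrow f_0$.

In both cases $f^n_\lambda-f^n_0$ is deterministic and tends to $\lambda x$. By Skorokhod representation we may assume that
$$\text{a.s., for every }\lambda,\quad f^n_\lambda\to f_\lambda\ \text{ locally uniformly.} \tag{2}$$

### Marks

In case $(\times)$, use the same independent Poisson process $\Xi$ for all $n$. In case $(+)$, put $\Xi=\varnothing$. The *blocks* of a function $g$ are the level sets of $\underline g$ of positive length. The *mark* of a block $I$ is the number of points $(x,w)\in\Xi$ with $x\in I$ and $w\le g(x)-\underline g(x)$.

Let $\mathcal M_t$ be the multigraph on $[n]$ in which each pair of distinct vertices receives edges at rate one. Deleting repeated edges gives $G(n,1-e^{-t})$. The next lemma is a loopless variant of [12, Theorem 1.2].

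**Lemma 2.** *In case $(\times)$, the process of labelled blocks and their marks has the law of the process of components of $\mathcal M_t$ and their excesses.*

*Proof.* The histories agree in law by Lemma 1. The history of $\mathcal M$ reveals only the first arrival time in each $A_i\times B_i$. Given the history, a component of size $b$ therefore gains excess at Poisson rate $\binom b2$, independently of the others. Excesses add at mergers.

Now condition on $\xi$ and the labels. The area under $f^n_\lambda-\underline f^n_\lambda$ over the cell of index $k$ is $W_t(k)-\min_{j\le k}W_t(j)$. This is continuous in $t$ and vanishes at $t=0$. It grows at speed $k-j$ while $k$ lies in a block beginning at $j$. A block of size $b$ thus sweeps out new area at rate
$$0+1+\dots+(b-1)=\binom b2 .$$
The swept regions are disjoint, and marks add at mergers. ∎

We may therefore realise each multigraph on our probability space so that its components and excesses are the blocks and their marks.

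## 3. Convergence at a fixed time

To a function $g$ associate
$$R=g-\underline g,\qquad K(x,y)=\mathbf 1_{\{\underline g(x)=\underline g(y)\}},\qquad N(y)=\sum_{(x,w)\in\Xi}K(x,y)\mathbf 1_{\{w\le R(x)\}},$$
all set to zero outside the domain of $g$. If the blocks $I_i$ have lengths $m_i$ and marks $s_i$, then almost everywhere
$$K=\sum_i\mathbf 1_{I_i\times I_i},\qquad N=\sum_i s_i\mathbf 1_{I_i}. \tag{3}$$
We regard $Z=(K,N)$ as an element of the separable Banach space $\mathcal L=L^1(\mathbb R_+^2)\times L^1(\mathbb R_+)$, with norm
$$Q:=\|Z\|=\|K\|_1+\|N\|_1=\sum_i m_i^2+\sum_i m_is_i .$$
For $x<y$, we have $K(x,y)=1$ exactly when
$$\Delta(x,y):=\min_{[x,y]}g-\min_{[0,x]}g\ge0 .$$
We write $Z^n_\lambda,Q^n_\lambda,\dots$ when $g=f^n_\lambda$, and $Z_\lambda,Q_\lambda,\dots$ when $g=f_\lambda$.

Fix $\lambda$ and interior points $x<y$ of the domain. Given the path up to $x$, the law of the increments of $f_\lambda$ on $[x,y]$ is absolutely continuous with respect to Wiener measure. This follows from the Cameron–Martin theorem and, for $\mathsf e$, its description as a three-dimensional Bessel bridge. Hence
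$$\mathbb P(\Delta_\lambda(x,y)=0)=0,\qquad \mathbb P(R_\lambda(y)=0)=0. \tag{4}$$
A zero of $R_\lambda$ in the interior of a block would give $\Delta_\lambda(x,y)=0$ for some rationals $x<y$. So for each fixed $\lambda$, the blocks of $f_\lambda$ are a.s. its excursions, up to endpoints. It therefore suffices to prove the theorem with blocks in place of excursions.

**Lemma 3.** *In case $(\times)$, for each $\lambda$ there is a constant $C$ such that, for all large $n$ and all $0\le x\le y$,*
$$\mathbb E\,R^n_\lambda(y)^2\le C,\qquad \mathbb E\,K^n_\lambda(x,y)\le Ce^{-y^2(y-x)/64}.$$

*Proof.* We may assume $y<n^{1/3}$. Rounding $x,y$ down to multiples of $n^{-2/3}$ leaves the left sides unchanged and lowers $y^2(y-x)$ by at most $3$. So assume that both are such multiples, with $y=kn^{-2/3}$.

For $u=rn^{-2/3}$ with $r=0,\dots,k$, put
$$X(u)=n^{-1/3}\sum_{k-r<j\le k}(1+j/n)(1-E_j).$$
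Let $\theta=(y+1)/8$. Since $\mathbb Ee^{v(1-E_j)}=e^v/(1+v)\le e^{v^2/2}$ for $v\ge0$, the process $e^{\theta X(u)-2\theta^2u}$ is a supermartingale. Thus $V=\max_u(X(u)-2\theta u)$ is nonnegative and satisfies $\mathbb P(V\ge v)\le e^{-\theta v}$.

We have $n/(n-j)\ge1+j/n$, and the average of $j$ over $k-r<j\le k$ is at least $k/2$. Also $n^{1/3}(nt-1)\le\lambda+1$ for large $n$. With $c=|\lambda|+2$, these give
$$f^n_\lambda(y)-f^n_\lambda(y-u)\le X(u)+u(\lambda+1-y/2)\le V+u(c-y/4). \tag{5}$$
Since $u\le y$, it follows that $R^n_\lambda(y)\le V+c^2$. This proves the first bound.

If $K^n_\lambda(x,y)=1$, the left side of (5) is nonnegative for some $u\ge y-x$. For $y\ge8c$ this forces $V\ge y(y-x)/8$, which proves the second bound. The range $y<8c$ is absorbed in $C$. ∎

**Proposition 4.** *In both cases and for each $\lambda$, we have $\mathbb EQ_\lambda<\infty$ and $\mathbb E\|Z^n_\lambda-Z_\lambda\|\to0$.*

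*Proof.* Drop $\lambda$ from the notation. For fixed distinct interior points $x,y$, (2) and (4) give $K^n(x,y)\to K(x,y)$ and $R^n(x)\to R(x)$ a.s. In case $(+)$, bounded convergence on the unit square finishes the proof.

In case $(\times)$, integrating out $\Xi$ gives
$$\mathbb E\|Z^n-Z\|\le\iint\mathbb E\Big[|K^n(x,y)-K(x,y)|+|K^n(x,y)R^n(x)-K(x,y)R(x)|\Big]dx\,dy .$$
By Fatou's lemma, the bounds of Lemma 3 also hold for $K$ and $R$. The expression in brackets is bounded in $L^2$ and tends to zero a.s., so its expectation tends to zero.

By Cauchy–Schwarz, that expectation is at most $C'e^{-(x\vee y)^2|x-y|/128}$. The integral of this bound is at most
$$2C'\int_0^\infty\min(y,128/y^2)\,dy<\infty .$$
Dominated convergence applies, and the same bound gives $\mathbb EQ<\infty$. ∎

## 4. Convergence of the processes

For $u\le v$, the increment $f_\lambda(v)-f_\lambda(u)$ increases with $\lambda$. Hence $R_\lambda$ and $\Delta_\lambda$, which are continuous in $\lambda$, are nondecreasing in $\lambda$. So $K_\lambda$ and each summand of $N_\lambda$ are nondecreasing and right-continuous. By Proposition 4 and dominated convergence, $Z$ is a.s. càdlàg in $\mathcal L$.

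The same holds for $Z^n$, and monotonicity gives
$$\|Z^n_{\lambda'}-Z^n_\lambda\|=|Q^n_{\lambda'}-Q^n_\lambda|. \tag{6}$$

**Proposition 5.** *In both cases, $Z^n\to Z$ in probability in $\mathbb D(\mathbb R,\mathcal L)$.*

*Proof.* We first apply (A) to $Q^n$. Its sup norms are tight by monotonicity and Proposition 4. The stopping-time condition depends only on the law of $Q^n$, so we may check it in the multigraph or the additive coalescent. Let $\tau$ be a stopping time with $|\tau|+\delta\le L$.

$(\times)$ In the time $\lambda$, each pair of vertices receives edges at rate at most $2n^{-4/3}$. Components $i,j$ merge at rate at most $2m_im_j$, which increases $Q^n$ by $2m_im_j+m_is_j+m_js_i$. Component $i$ gains an internal edge at rate at most $m_i^2$, which increases $Q^n$ by $m_i$. So the drift of $Q^n$ is at most $2(Q^n)^2+(Q^n)^{3/2}$.

Stopping when $Q^n$ exceeds $M\ge1$ gives
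$$\mathbb P(Q^n_{\tau+\delta}-Q^n_\tau>\varepsilon)\le\mathbb P(Q^n_L>M)+3M^2\delta/\varepsilon .$$
Let $n\to\infty$ with $\delta=\delta_n\to0$, and then let $M\to\infty$.

$(+)$ For $\lambda<0$, blocks $i,j$ merge at rate $(m_i+m_j)/|\lambda|$, which increases $Q^n$ by $2m_im_j$. So the drift is at most $2/|\lambda|$. Since $Q^n\le1$, for every $\eta>0$,
$$\mathbb E[Q^n_{\tau+\delta}-Q^n_\tau]\le2\delta/\eta+1-\mathbb EQ^n_{-\eta}.$$
With $\delta=\delta_n$, the right side tends to $1-\mathbb EQ_{-\eta}$. Positivity of $\mathsf e$ gives $\Delta_0(x,y)>0$ for all $0<x<y<1$. Hence $Q_{-\eta}\uparrow1$ as $\eta\downarrow0$. This verifies (A), and also shows that $Z$ is continuous at $0$.

Thus $(Q^n)$ is tight in both cases. By (6), $Z^n$ and $Q^n$ have the same Skorokhod modulus. By (T) and Proposition 4, $(Z^n)$ is tight, and so is the sequence of pairs $(Z^n,Z)$.

By Proposition 4 again, the two coordinates of any limit point agree at a dense set of times. They are therefore equal, which proves convergence in probability. ∎

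## 5. Ranking the blocks

A *configuration* is an element of $\mathcal L$ of the form (3), with disjoint intervals and nonnegative integer marks. List its intervals by nonincreasing length, padding with empty intervals of mark zero if necessary. This gives its *ranking* $(\mathbf m,\mathbf s)\in\mathbb U_\downarrow$.

The left limits $Z_{\lambda-}$ are also configurations. Their intervals are the increasing unions of blocks of $f_{\lambda'}$ as $\lambda'\uparrow\lambda$.

**Lemma 6.**

(a) *Any two configurations satisfy $\|\mathbf m-\mathbf m'\|_2^2\le\|K-K'\|_1$.*

(b) *Suppose that configurations $Z^n$ converge to a configuration $Z$ whose positive lengths are distinct. Then the rankings converge in $\mathbb U_\downarrow$, however ties in $Z^n$ are broken.*

Part (a) is an instance of the Hoffman–Wielandt inequality [15]. For nested partitions it is essentially [3, Lemma 17].

*Proof.* (a) Put $p_{ij}=|I_i\cap I'_j|^2/(m_im'_j)$, with $0/0=0$. All row and column sums are at most $1$, so
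$$\sum_{i\le k,\ j\le l}p_{ij}\le k\wedge l.$$
Multiply by $(m_k-m_{k+1})(m'_l-m'_{l+1})$ and sum over $k,l$. This gives $\sum_{i,j}|I_i\cap I'_j|^2\le\sum_i m_im'_i$. Therefore
$$\|K-K'\|_1=\iint(K-K')^2=\|\mathbf m\|_2^2+\|\mathbf m'\|_2^2-2\sum_{i,j}|I_i\cap I_j'|^2\ge\|\mathbf m-\mathbf m'\|_2^2 .$$

(b) Passing to subsequences, we may assume that, for almost every $y$, we have $K^n(\cdot,y)\to K(\cdot,y)$ in $L^1$ and $N^n(y)\to N(y)$.

If $m_i>0$, choose such a $y\in I_i$. The interval of $Z^n$ containing $y$ has length tending to $m_i$, and its mark is eventually $s_i$. By (a) and distinctness, its rank is eventually $i$. So $m^n_is^n_i\to m_is_i$ whenever $m_i>0$.

Also $\sum m^n_is^n_i=\|N^n\|_1\to\|N\|_1=\sum m_is_i$. Scheffé's lemma gives $\sum|m_i^ns_i^n-m_is_i|\to0$. ∎

We use the following form of the continuous mapping principle.

**(C)** Suppose that $z_n\to z$ in $\mathbb D$, and that a map $\Phi$ is continuous at every $z(\lambda)$ and $z(\lambda-)$. Then $\Phi\circ z$ is càdlàg, and $\Phi\circ z_n\to\Phi\circ z$ with the same time changes.

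This holds because the values and left limits of $z$ on a compact interval form a compact set.

**Proof of parts 1 and 2.** Proposition 5, Lemma 6(a) and (C) give convergence of the ranked lengths in $\mathbb D(\mathbb R,\ell^2_\downarrow)$ in both cases. This proves part 2.

In case $(+)$, (4) and Fubini's theorem show that a.s. the lengths sum to $1$ at every integer $\lambda$. By monotonicity they then do so at every $\lambda$ and $\lambda-$. On sequences of sum $1$, convergence in $\ell^2$ implies convergence in $\ell^1$, by Scheffé's lemma. So (C) gives convergence in $\mathbb D(\mathbb R,\ell^1_\downarrow)$.

Finally, reverse time and take right-continuous versions, which is a homeomorphism of this path space. The limit is continuous at $0$, so the restrictions to $[0,\infty)$ converge too. This proves part 1. ∎

## 6. The excesses

We now work in case $(\times)$. Call $[a,b]$, with $a<b$, a *$\lambda$-flat* if
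$$f_\lambda(a)=f_\lambda(b)=\min_{[0,b]}f_\lambda.$$
The blocks of $f_\lambda$ are $\lambda$-flats. By continuity, so are the closures of the intervals of $Z_{\lambda-}$.

**Lemma 7.** *Almost surely, there is no $\lambda$ with two $\lambda$-flats of equal length and disjoint interiors.*

*Proof.* Fix positive integers $M$ and $H$. It suffices to exclude ties with $|\lambda|\le M$, both flats in $[0,M]$, and common length $\ell\ge1/M$, on the event that
$$|f_0(x)-f_0(y)|\le H|x-y|^{4/9}\quad\text{for all }x,y\in[0,M+1]. \tag{7}$$
Constants $C$ below depend only on $M$ and $H$.

A tie gives four consecutive intervals, starting from $0$, of lengths $u,\ell,v,\ell$ with $u,v\ge0$. On each of them, $f_\lambda$ attains its minimum at the right end. On the second and fourth, it also attains it at the left end.

Let $0<h<1/4$ and $\varepsilon=h^{4/9}$. Round $u,\ell,v$ up to positive multiples of $h$, and round $\lambda$ to a multiple of $\varepsilon$. The endpoints move by at most $4h$. By (7), all six statements about minima remain true up to an error $C\varepsilon$.

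Fix the rounded parameters, and first replace $f_\lambda$ by a standard Brownian motion $\beta$. The conditions on the four intervals are then independent. By the reflection principle, $\beta(u)-\underline\beta(u)$ has the law of $|\beta(u)|$. Likewise, the pair $(-\underline\beta(\ell),\ \beta(\ell)-\underline\beta(\ell))$ has density
$$\sqrt{2/\pi}\;\ell^{-3/2}(p+q)\,e^{-(p+q)^2/(2\ell)},\qquad p,q>0 .$$
So the conditions hold with probability at most
$$C\cdot\frac{\varepsilon}{\sqrt u}\cdot\varepsilon^3\cdot\frac{\varepsilon}{\sqrt v}\cdot\varepsilon^3. \tag{8}$$

On $[0,T]$ with $T=M+1$, the Cameron–Martin density of $f_\lambda$ at a path $g$ is at most $\exp\big((\lambda-T)g(T)+\int_0^Tg\big)$. This is bounded on the paths allowed by (7). Hence (8), with a larger $C$, also bounds the probability that (7) and the conditions hold for $f_\lambda$.

There are at most $C/\varepsilon$ values of $\lambda$ and $C/h$ values of $\ell$. The sums $\sum_u u^{-1/2}$ and $\sum_v v^{-1/2}$ are each at most $C/h$. The union bound is therefore
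$$C\varepsilon^7h^{-3}=Ch^{1/9},$$
which tends to $0$ with $h$. ∎

**Proof of part 3.** Let $\tilde{\mathbf s}^n$ list the excesses in the multigraph, with components in the same order as in the simple graph. By Lemma 7, Lemma 6(b) a.s. applies at every $Z_\lambda$ and $Z_{\lambda-}$. Proposition 5 and (C) give
$$(\boldsymbol\gamma^{\times,n},\tilde{\mathbf s}^n)\Rightarrow(\boldsymbol\gamma^\times,\mathbf s)\quad\text{in }\mathbb D(\mathbb R,\mathbb U_\downarrow).$$

It remains to delete repeated edges. The distance between the two rankings is $\sum_i m_i(\tilde s^n_i-s^n_i)$. This is the sum, over repeated edges, of the mass of the component containing the edge. It is nondecreasing in $\lambda$, so its supremum over $\lambda\le L$ is its value at $L$.

Let $t\sim1/n$ be the time corresponding to $L$, and condition on the simple graph at that time. Each of its edges has on average at most $t$ repeats. Its $i$th component has at most $n^{2/3}m_i+s^n_i$ edges. By Proposition 4, the expected supremum is therefore at most
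$$t\,n^{2/3}\,\mathbb EQ^n_L=O(n^{-1/3}).\qquad∎$$

**Proof of the Corollary.** The standard additive coalescent is the limit of the additive coalescent of $n$ masses $1/n$, observed at times $u+\frac12\log n$ [14, 4]. By Section 2, this finite process has the finite-dimensional laws of $\boldsymbol\gamma^{+,n}(e^{-u})$. The standard multiplicative and augmented multiplicative coalescents are the finite-dimensional limits of $\boldsymbol\gamma^{\times,n}$ and $(\boldsymbol\gamma^{\times,n},\mathbf s^n)$ [3, 8].

Proposition 4 and Lemmas 6 and 7 give convergence to our three processes at every finite set of times. The claim follows from uniqueness of limits. ∎

The references in this last proof serve only to identify the limits by name. The proof of the Theorem does not use them.

## References

1. L. Addario-Berry, N. Broutin, C. Goldschmidt. The continuum limit of critical random graphs. *Probab. Theory Related Fields* 152 (2012).
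2. D. Aldous. Stopping times and tightness. *Ann. Probab.* 6 (1978).
3. D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997).
4. D. Aldous, J. Pitman. The standard additive coalescent. *Ann. Probab.* 26 (1998).
5. I. Armendáriz. *Brownian excursions and coalescing particle systems.* PhD thesis, New York University, 2001.
6. J. Bertoin. A fragmentation process connected to Brownian motion. *Probab. Theory Related Fields* 117 (2000).
7. J. Bertoin. Eternal additive coalescents and certain bridges with exchangeable increments. *Ann. Probab.* 29 (2001).
8. S. Bhamidi, A. Budhiraja, X. Wang. The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs. *Probab. Theory Related Fields* 160 (2014). arXiv:1212.5493.
9. N. Broutin, J.-F. Marckert. A new encoding of coalescent processes: applications to the additive and multiplicative cases. *Probab. Theory Related Fields* 166 (2016). arXiv:1409.4266.
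10. P. Chassaing, G. Louchard. Phase transition for parking blocks, Brownian excursion and coalescence. *Random Structures Algorithms* 21 (2002).
11. J. Corujo, V. Limic. The standard augmented multiplicative coalescent revisited. arXiv:2304.07545.
12. J. Corujo, V. Limic. A dynamical approach to spanning and surplus edges of random graphs. arXiv:2305.04716.
13. S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
14. S. Evans, J. Pitman. Construction of Markovian coalescents. *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998).
15. A. Hoffman, H. Wielandt. The variation of the spectrum of a normal matrix. *Duke Math. J.* 20 (1953).
16. V. Limic. The eternal multiplicative coalescent encoding via excursions of Lévy-type processes. *Bernoulli* 25 (2019). arXiv:1812.04436.
17. J. Martin, B. Ráth. Rigid representations of the multiplicative coalescent with linear deletion. *Electron. J. Probab.* 22 (2017). arXiv:1610.00891.
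18. J. Pitman. Coalescent random forests. *J. Combin. Theory Ser. A* 85 (1999). (Source of the equivalence between tree percolation and the additive coalescent rederived in Section 2.)
19. G. Uribe Bravo. PhD thesis, 2007, Chapter 4; see the accounts in [16, 17].
20. W. Vervaat. A relation between Brownian bridge and Brownian excursion. *Ann. Probab.* 7 (1979).
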